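\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\title{\bf Periods of Del Pezzo Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend Brown's theorem on the periods of $M_{0,n}$ to the moduli spaces of
marked del Pezzo surfaces. For cubic surfaces, every convergent integral over a
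real region is a rational combination of $1,\zeta(2),\zeta(3),\zeta(4)$, and the
string integrals expand in multiple zeta values. In degree $2$ the same
integrals are alternating multiple zeta values, and $\log 2$ occurs. In degree
$1$ they are periods of mixed Tate motives over $\Q(\zeta_{120})$. The results
apply to the Grassmannian string integrals for six, seven and eight points in
the plane.
\end{abstract}

\section{Introduction}

Integrating a regular top form over a cell of $M_{0,n}(\R)$ produces multiple
zeta values. This was conjectured by Goncharov and Manin \cite{GM} and proved by
Brown \cite{Br09}. Brown's proof integrates out one marked point at a time,
along the tower of fibrations $M_{0,n+1}\to M_{0,n}$.

In this paper the points lie in the plane. Let $X(3,n)$ be the space of $n$
labeled points in $\PP^2$, no three collinear, up to projective equivalence. For
$n\le 8$, let $Y(3,n)$ be the open subset on which blowing up the points gives a
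del Pezzo surface. This is the moduli space of marked del Pezzo surfaces of
degree $9-n$. Both spaces are very affine of dimension $2n-8$, and
$Y(3,5)=M_{0,5}$.

Arkani-Hamed, He and Lam \cite{AHL} introduced string integrals on $X(3,n)$,
which deform the amplitudes of \cite{CEGM}. Early, Geiger, Panizzut, Sturmfels
and Yun \cite{EGPSY} developed the positive geometry of $Y(3,6)$ and $Y(3,7)$;
see \cite{HPP,ST} for recent work. One would like to know which numbers take the
place of multiple zeta values on these spaces. The forgetful maps are no longer
fiber bundles, since three lines spanned by the points can become concurrent, so
Brown's induction does not apply. The cohomology of $Y(3,6)$ and $Y(3,7)$ is of
Tate type \cite{Ber,BG}, but this does not identify the integrals. To our
knowledge, the question has been open for every $n\ge 6$.

A {\em region} of a variety $V$ over $\Q$ is a connected component of $V(\R)$,
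with an orientation. Write $[ijk]$ for the $3\times 3$ minors of a configuration.
The points $1,\ldots,6$ lie on a conic if and only if
\begin{equation}\label{eq:conic}
[134][156][235][246]-[135][146][234][256]
\end{equation}
vanishes. For $n=6,7$, let $U_n$ consist of the Laurent monomials, with
coefficient $\pm1$, in the minors and the $\binom n6$ conic
conditions, that have degree zero in each point. Up to constants, these are all
the units on $Y(3,n)$. Let $U_8$ be the group of all units on $Y(3,8)$ over $\Q$.
We consider the integrals
\begin{equation}\label{eq:I}
I\;=\;\int_\sigma \log|u_1|\cdots\log|u_m|\;\omega .
\end{equation}
Here $\sigma$ is a region of $Y(3,n)$, the $u_i$ lie in $U_n$, we allow $m=0$, and
$\omega$ is a regular top form over $\Q$ that is {\em integrable}, meaning
$\int_\sigma|\omega|<\infty$.

The {\em alternating multiple zeta values} of weight $w=n_1+\cdots+n_r$ are the sums
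\[
\sum_{0<k_1<\cdots<k_r}\frac{\epsilon_1^{k_1}\cdots\epsilon_r^{k_r}}{k_1^{n_1}\cdots k_r^{n_r}},
\qquad n_i\ge1,\quad \epsilon_i=\pm1,\quad (n_r,\epsilon_r)\ne(1,1).
\]
The {\em multiple zeta values} are those with all $\epsilon_i=1$. The empty
sum, with $r=0$, is $1$.

\begin{theorem}\label{thm:main}
For $n=6$, the integral \eqref{eq:I} is a $\Q$-linear combination of multiple
zeta values of weight at most $4+m$. For $n=7$, it is a $\Q$-linear combination of
alternating multiple zeta values of weight at most $6+m$. In both cases, if
$\omega$ has logarithmic poles at infinity, then values of the top weight suffice.
\end{theorem}

The number $\log2$ does occur for $n=7$; see Example~\ref{ex:log2}. For eight
points we have the following.

\begin{theorem}\label{thm:eight}
For $n=8$, the integral \eqref{eq:I} is a period of a mixed Tate motive over the
cyclotomic field $\Q(\zeta_{120})$, with weights between $0$ and $2(8+m)$.
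\end{theorem}

Both theorems also hold for $X(3,n)$, because each of its regions is a finite union
of regions of $Y(3,n)$, up to measure zero. Section~\ref{sec:string} gives the
consequences for string integrals.

We use the relative motives of \cite{GM}, together with the theorems of Brown
\cite{Br12} and Deligne \cite{De10} on mixed Tate motives over $\Z$ and
$\Z[\frac12]$. These are recalled in Section~\ref{sec:tate}. Three constructions
bring our integrals into that framework:
\begin{itemize}
\item tropical modifications, which remove the logarithms (Section~\ref{sec:mod});
\item the $\mathrm{E}_6$ and $\mathrm{E}_7$ arrangements, which control the motives
of the compactifications found by Hacking, Keel and Tevelev \cite{HKT}
(Section~\ref{sec:cusp});
\item the signed count of real nodal cubics, which moves an integral on $Y(3,8)$
to two real forms of the $\mathrm{E}_8$ torus (Section~\ref{sec:nodal}).
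\end{itemize}

Let us spell out the case of cubic surfaces. Take the six points to be
\begin{equation}\label{eq:chart}
(1{:}0{:}0),\quad(0{:}1{:}0),\quad(0{:}0{:}1),\quad(1{:}1{:}1),\quad(1{:}a{:}b),\quad(1{:}c{:}d).
\end{equation}
Then $Y(3,6)$ is the complement in $\mathbb{A}^4$ of the zeros of the $15$ polynomials
\begin{equation}\label{eq:letters}
\begin{gathered}
a,\ b,\ c,\ d,\quad 1-a,\ 1-b,\ 1-c,\ 1-d,\quad a-b,\ a-c,\ b-d,\ c-d,\quad ad-bc,\\
(1-a)(1-d)-(1-b)(1-c),\qquad ad(1-b)(1-c)-bc(1-a)(1-d).
\end{gathered}
\end{equation}

\begin{corollary}
Consider the rational functions over $\Q$ whose denominators are products of the
polynomials \eqref{eq:letters}. Their absolutely convergent integrals over the
regions of $Y(3,6)$ span exactly the space $\,\Q+\Q\zeta(2)+\Q\zeta(3)+\Q\zeta(4)$.
\end{corollary}

\begin{proof}
This space is the span of the multiple zeta values of weight at most $4$, so it
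contains the integrals by Theorem~\ref{thm:main}. Conversely, the unit cube and
its subsets $\{a<b\}$, $\{a<b<d\}$ and $\{a<b<d<c\}$ are unions of regions, up to
measure zero. Over these four sets, the functions $1$, $\frac1{(1-a)b}$,
$\frac1{(1-a)bd}$ and $\frac1{(1-a)bdc}$ integrate to $1,\zeta(2),\zeta(3)$ and $\zeta(4)$.
\end{proof}

For an example with curved walls, let $\Omega$ be the part of the unit cube where
$ad>bc$ and $(1-a)(1-d)>(1-b)(1-c)$. For fixed $a<d$, its slice in the
$(b,c)$-plane has area
\[
-2a(1-d)-2ad\log d-2(1-a)(1-d)\log(1-a).
\]
Integrating once more, and using the symmetry between $a$ and $d$, we find
\[
\int_\Omega\frac{\mathrm{d}a\,\mathrm{d}b\,\mathrm{d}c\,\mathrm{d}d}{ad(1-a)(1-d)}\;=\;8\zeta(3)-4\zeta(2).
\]

\section{Tate Models}\label{sec:tate}

Fix a pair $(R,K)$ from the list $(\Z,\Q)$, $(\Z[\frac12],\Q)$ and
$(\Q,\Q(\zeta_{120}))$, with $K\subset\C$. We work with Voevodsky's motives over
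$K$, with rational coefficients. The triangulated subcategory generated by the
objects $\Q(j)$ is closed under direct summands. It has a $t$-structure whose heart
is the category of {\em mixed Tate motives} \cite{DG,Lev}.

Call a smooth variety $S$ over $\Q$ {\em Tate} if the motive of $S_K$ lies in that
subcategory. We use three standard facts.
\begin{itemize}
\item[(T1)] Let $S'\subset S$ be smooth and closed. If two of $S$, $S'$ and
$S\backslash S'$ are Tate, then so is the third. This is the Gysin triangle.
\item[(T2)] Projective bundles and torsors under split tori over a Tate variety are
Tate. So is the blow-up of a Tate variety along a Tate center.
\item[(T3)] Let $\pi:S'\to S$ be a surjection of irreducible smooth projective
varieties. If $S'$ is Tate, then so is $S$. Indeed, if $h$ is ample on $S'$ and
$r=\dim S'-\dim S$, then the correspondence $\pi_*\circ h^r\circ\pi^*$ is a nonzero
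multiple of the identity.
\end{itemize}
A divisor with simple normal crossings defines a stratification. By (T1), all open
strata are Tate if and only if all closed strata are Tate.

We also need toroidal compactifications over $R$, and we use the language of log
schemes \cite{Kato}. All log structures are fine, saturated and Zariski, and
$\operatorname{Spec}R$ has the trivial one. Let $V$ be a smooth variety over $\Q$. A
{\em Tate model} of $V$ is a projective log smooth $R$-scheme $\cV$ such that
\begin{enumerate}
\item the locus $\cV^0$ where the log structure is trivial has generic fiber $V$;
\item every open stratum of the generic fiber $\cV_\Q$ is Tate.
\end{enumerate}
The model is {\em smooth} if $\cV$ is smooth over $R$ and $\cV\backslash\cV^0$ is a
relative divisor with simple normal crossings.

\begin{lemma}\label{lem:blowup}
Let $\cV$ be a Tate model, and let $g_0,\ldots,g_k$ be units on $\cV^0$. There is a
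smooth Tate model, with the same open part $\cV^0$, on which
$(g_0:\cdots:g_k)$ extends to a morphism to $\PP^k$.
\end{lemma}

\begin{proof}
Since $\cV$ is log regular, the $g_i$ are sections of the group associated with its
log structure \cite[(11.6)]{Kato}. The log blow-up of the fractional ideal that they
generate makes the map regular. A further log blow-up makes all characteristic
monoids free \cite{Kato,Niz}. Log blow-ups are projective and log \'etale, and they
do not change $\cV^0$. The result is therefore smooth over $R$, with relative simple
normal crossing boundary. Locally, a log blow-up is pulled back from a subdivision
of a cone. Hence each new open stratum is a torsor under a split torus over an old
one, and it is Tate by (T2).
\end{proof}

The next argument is that of Goncharov and Manin \cite{GM} for $\overline M_{0,n}$.

\begin{proposition}\label{prop:period}
Suppose that $V$ has dimension $e$ and has a Tate model. Let $\omega$ be a regular
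$e$-form on $V$ that is integrable on a region $\sigma$. Then $\int_\sigma\omega$ is a
period of a mixed Tate motive $H$ over $K$ with weights in $[0,2e]$. If $K=\Q$, then
$H$ is a mixed Tate motive over $R$. If $\omega$ is logarithmic, then its class lies
in the Hodge subspace $F^eH_{\rm dR}$.
\end{proposition}

\begin{proof}
Choose a smooth Tate model, with generic fiber $\overline V$. Let $B$ be the union
of the boundary components that meet the closure
$\overline\sigma\subset\overline V(\R)$. Let $A$ be the union of the others.

Near a point of $\overline\sigma$, the boundary is a union of real coordinate
hyperplanes, and $\sigma$ contains an orthant. Thus $\overline\sigma$ contains a
nonempty open subset of $D(\R)$ for each component $D$ of $B$. That subset is Zariski
dense in $D$, so a pole of $\omega$ along $D$ would make $\int_\sigma|\omega|$
diverge. We conclude that $\omega$ is regular on $\overline V\backslash A$. The
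compact semialgebraic chain $\overline\sigma$ avoids $A$ and has its boundary in $B$.
Hence the integral is a period of
\[
H\;=\;H^e(\overline V\backslash A,\;B\backslash A).
\]
The motive of this pair is an iterated extension of shifted Tate twists of motives of
closed strata. So $H$ is a mixed Tate motive over $K$. As an $e$-th relative
cohomology group, it has weights in $[0,2e]$. A logarithmic form that is regular along
$B$ is a section of $\Omega^e_{\overline V}(\log A)$, so its class lies in $F^e$.

Let $K=\Q$, and fix a prime $\ell$. All closed strata are smooth and proper over $R$.
The same d\'evissage, carried out over $R[1/\ell]$, shows that the $\ell$-adic
cohomology sheaves of the pair are lisse there. Thus the $\ell$-adic realization of
$H$ is unramified at every prime $p\ne\ell$ that is not invertible in $R$. By
\cite[Proposition 1.8]{DG}, this says that $H$ is a mixed Tate motive over $R$.
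\end{proof}

Write $\cZ^{(1)}_w$ and $\cZ^{(2)}_w$ for the $\Q$-spans of the ordinary and of the
alternating multiple zeta values of weight $w$. These spaces are zero for $w<0$. The
de Rham realization of a mixed Tate motive is the direct sum of the subspaces
$W_{2w}\cap F^w$.

\begin{theorem}[Brown \cite{Br12} for $N=1$, Deligne \cite{De10} for $N=2$]\label{thm:BD}
Let $N\in\{1,2\}$, and let $H$ be a mixed Tate motive over $\Z[1/N]$ with nonnegative
weights. The pairing of a rational Betti homology class with a class in
$W_{2w}\cap F^w\subset H_{\rm dR}$ lies in $\,\cZ^{(N)}_w+2\pi i\,\cZ^{(N)}_{w-1}$.
\end{theorem}

This is the graded form of these theorems: the effective motivic periods of degree
$w$ are spanned by the motivic zeta values of weight $w$, together with $2\pi i$ times
those of weight $w-1$. See \cite{Br14,Gla} for this formulation. In particular, such
a pairing lies in $\cZ^{(N)}_w$ whenever it is real.

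\section{Tropical Modifications}\label{sec:mod}

A logarithm becomes algebraic at the cost of one more variable, since
$\log v=-\int_v^1\mathrm{d}t/t$. The new walls $t=v$ and $t=1$ meet above the
hypersurface $v=1$, over which we have no control in general. We therefore use only
{\em exceptional units}, that is, functions $v$ such that $v$ and $1-v$ are both units.
Removing the two walls from $V\times\Gm$ is the algebraic operation behind the open
tropical modifications in \cite[\S4]{RShS}.

\begin{lemma}\label{lem:modify}
Let $\cV$ be a Tate model, and let $v$ be an exceptional unit on $\cV^0$. There is a
Tate model whose open part is
$\,\{(y,t)\in\cV^0\times\mathbb{A}^1:\ t,\ t-1,\ t-v(y)\text{ are invertible}\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blowup}, we may assume that $\cV$ is smooth and that $v$ extends to
a morphism $\cV\to\PP^1=\overline M_{0,4}$. The preimages of $0,1,\infty$ are unions of
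boundary components, so this is a morphism of log schemes. The universal curve
$\overline M_{0,5}\to\overline M_{0,4}$ is projective, log smooth and saturated over
$\Z$. Hence the ordinary fiber product $\cV\times_{\overline M_{0,4}}\overline M_{0,5}$
is projective and log smooth over $R$. It has the required open part.

Let $S$ be an open stratum of $\cV_\Q$. If $v$ maps $S$ into $M_{0,4}$, then the
strata above $S$ are four disjoint sections of $S\times\PP^1$ and their complement.
Otherwise $v$ is constant on $S$, equal to $0$, $1$ or $\infty$, and the strata above
$S$ are copies of $S$ and of $S\times M_{0,4}$. All of these are Tate, by (T1) and (T2).
\end{proof}

\begin{proposition}\label{prop:logs}
In the setting of Proposition~\ref{prop:period}, let $v_1,\ldots,v_m$ be exceptional
units on the open part of the Tate model. Then
$\int_\sigma\log|v_1|\cdots\log|v_m|\,\omega$ is a $\Z$-linear combination of
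integrals of integrable regular top forms over regions of $(e+m)$-dimensional
varieties with Tate models. These forms are logarithmic if $\omega$ is.
\end{proposition}

\begin{proof}
An exceptional unit $v$ maps $\sigma$ into $(0,1)$, $(1,\infty)$ or $(-\infty,0)$. In the
last two cases we use
\[
\log|v|=-\log\frac1v\qquad\text{and}\qquad\log|v|=\log\frac{v}{v-1}-\log\frac1{1-v},
\]
respectively. The new arguments are exceptional units with values in $(0,1)$. We may thus
assume $0<v_i<1$ on $\sigma$. Apply Lemma~\ref{lem:modify} to $v_1,\ldots,v_m$ in turn.
The resulting variety has the region
\[
\sigma'=\{(y,t_1,\ldots,t_m):\ y\in\sigma,\ v_i(y)<t_i<1\}.
\]
Up to sign, our integral is that of
$\omega\wedge\mathrm{d}\log t_1\wedge\cdots\wedge\mathrm{d}\log t_m$ over $\sigma'$.
It converges absolutely, because $\omega$ is regular on $\overline\sigma$ and each
$\log v_i$ has logarithmic growth along the boundary.
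\end{proof}

Our moduli spaces have enough exceptional units. For $n=6,7$, extend the chart
\eqref{eq:chart} by a seventh point $(1{:}x{:}y)$ if necessary. Let
$\cY_n\subset\mathbb{A}^{2n-8}_\Z$ be the open subscheme on which all minors and conic
conditions are invertible. Its generic fiber is $Y(3,n)$, and its group of units is $U_n$.

\begin{lemma}\label{lem:units}
For $n=6,7$, the exceptional units on $\cY_n$ span the vector space $U_n\otimes\Q$.
\end{lemma}

\begin{proof}
The ratio $v$ of the two terms in \eqref{eq:conic} is exceptional, and $1-v$ is the conic
condition divided by a product of minors, up to sign. So it suffices to treat monomials
in the minors. By the Pl\"ucker relations, the cross ratios $[ijk][ilh]/([ijl][ikh])$ are
exceptional. Let $g$ be a $\Q$-valued function on unordered triples that annihilates
their exponent vectors. We must show that $g(ijk)=c_i+c_j+c_k$ for some $c\in\Q^n$.

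For a pair $P$ disjoint from $\{k,l\}$, consider $g(P\cup k)-g(P\cup l)$. By hypothesis,
this difference does not change when one element of $P$ is replaced. It therefore depends
only on $k$ and $l$; call it $\delta_{kl}$. Choosing $P$ disjoint from $\{k,l,h\}$ gives
$\delta_{kl}+\delta_{lh}=\delta_{kh}$, so $\delta_{kl}=c_k-c_l$ for some $c$. Now
$g(ijk)-c_i-c_j-c_k$ does not change when one index is replaced. It is constant, and we
absorb the constant into $c$.
\end{proof}

\section{Cuspidal Cubics and Good Reduction}\label{sec:cusp}

In this section $K=\Q$, with $R=\Z$ for $n=6$ and $R=\Z[\frac12]$ for $n=7$. Write
$\cY$ for $\cY_n$ over $R$, and set $e=2n-8$. The minors and conic conditions that are
nonconstant in our chart form a basis of $U_n/\{\pm1\}$. They include the coordinates, so
they embed $\cY$ as a closed subscheme of a split torus $T$ over $R$. This torus has
dimension $15$ for $n=6$ and $35$ for $n=7$.

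We use the following description of the log canonical models of $Y(3,6)$ and $Y(3,7)$,
which builds on work of Naruki and Sekiguchi.

\begin{theorem}[Hacking, Keel and Tevelev {\cite[Theorem 1.2 and \S9]{HKT}}]\label{thm:HKT}
There is a unimodular fan $\mathcal F_n$ for $T$, defined by root subsystems of
$\mathrm{E}_n$, with the following property. Let $k$ be any algebraically closed field, of
characteristic different from $2$ if $n=7$. The closure of $\cY_k$ in the toric variety of
$\mathcal F_n$ is complete. It meets all torus orbits transversally, and it meets each
orbit of codimension $e$ in one point.
\end{theorem}

The fan does not depend on the characteristic. This gives good reduction, as follows.
Choose a smooth projective fan that contains a subdivision of $\mathcal F_n$. Let $P$ be
its toric scheme over $R$, and let $\overline\cY$ be the closure of $\cY$ in $P$.

\begin{lemma}\label{lem:good}
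The scheme $\overline\cY$ is smooth and projective over $R$. The toric boundary cuts out a
relative divisor with simple normal crossings on it.
\end{lemma}

\begin{proof}
For a field $k$ as in Theorem~\ref{thm:HKT}, let $C_k$ be the closure of $\cY_k$ in $P_k$.
Transversality and tropical multiplicities are preserved under subdivision
\cite{Tev}, \cite[Chapter 6]{MS}. So $C_k$ is smooth and transversal to the orbits. Its
intersection number with an orbit closure of codimension $e$ is $1$ if the cone lies in
the support of $\mathcal F_n$, and $0$ otherwise. The $e$-th power of a fixed ample toric
divisor is a combination of these orbit closures, with coefficients independent of $k$.
Hence the degree of $C_k$ is independent of $k$.

The integral scheme $\overline\cY$ is flat over $R$. Its fiber over $k$ therefore has pure
dimension $e$ and the same degree as $C_k$. It agrees with $C_k$ inside $T_k$. By comparing
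degrees, we see that it has no other component. Thus each closed fiber is irreducible and
generically reduced, and its reduction is smooth. By Hironaka's lemma
\cite[5.12.8]{EGA}, a generically reduced irreducible fiber with normal reduction is
reduced. So $\overline\cY_k=C_k$. Smoothness and transversality hold on all fibers, and hence
over $R$.
\end{proof}

To control the motives of the strata, we place the points at $(1:z_i:z_i^3)$ on a cuspidal
cubic. Up to sign, the minor $[ijk]$ and the conic condition \eqref{eq:conic} become
\begin{equation}\label{eq:factor}
(z_i-z_j)(z_i-z_k)(z_j-z_k)(z_i+z_j+z_k)\quad\text{and}\quad
(z_1+\cdots+z_6)\prod_{1\le i<j\le6}(z_i-z_j).
\end{equation}
The linear factors are the roots of $\mathrm{E}_n$. Let $M\subset\PP^{n-1}$ be the
complement of the root hyperplanes. We obtain a morphism $\varphi:M\to Y(3,n)$ over $\Q$.
It is dominant, since seven general points lie on a cuspidal cubic. We refer to
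\cite{CGL,HKT} and \cite[\S\S2--3]{RShS} for this map, for \eqref{eq:factor}, and for the
induced map from the Bergman fan of $\mathrm{E}_n$ onto $\mathcal F_n$.

\begin{proposition}\label{prop:model}
The scheme $\overline\cY$ is a smooth Tate model of $Y(3,n)$ over $R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:good}, it remains to show that the closed strata of $\overline\cY_\Q$ are
Tate. This concerns the generic fiber only, so we work over $\Q$. Let $W$ be a wonderful
compactification of $M$ \cite{DCP}. Its open strata are products of complements of rational
hyperplane arrangements. These are Tate, by (T1) and deletion--restriction.

Embed $P_\Q$ in projective space by characters $\chi_0,\ldots,\chi_k$. Apply the proof of
Lemma~\ref{lem:blowup}, over $\Q$, to the units $\varphi^*\chi_j$. We get a smooth projective
compactification $W'$ of $M$, with simple normal crossing boundary and Tate strata, and a
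morphism $W'\to\overline\cY_\Q$. This morphism is proper and dominant, hence surjective.

Each coordinate hyperplane pulls back to a union of boundary components of $W'$. So the
preimage of the closure of a torus orbit is a union of closed strata. Let $S$ be an
irreducible closed stratum of $\overline\cY_\Q$. It is a component of the intersection with
such an orbit closure. Hence some closed stratum of $W'$ maps onto $S$, and $S$ is Tate by (T3).
\end{proof}

Note that the arrangement is used only over $\Q$. Its own bad primes, $2$ and $3$, play no
role.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:units}, each $\log|u_i|$ is a $\Q$-linear combination of functions
$\log|v|$ with $v$ exceptional on $\cY$. By Propositions~\ref{prop:model} and
\ref{prop:logs}, the number $I$ is a $\Q$-linear combination of real integrals on varieties
of dimension $e+m$ that have Tate models over $R$. Proposition~\ref{prop:period} expresses
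each of these as a period of a mixed Tate motive over $R$ with weights in $[0,2(e+m)]$. We
apply Theorem~\ref{thm:BD} and take real parts. This gives the weight bounds. If $\omega$ is
logarithmic, then the de Rham classes lie in $F^{e+m}=W_{2(e+m)}\cap F^{e+m}$, so only the
weight $e+m$ appears.
\end{proof}

\begin{example}\label{ex:log2}
Add the point $(1{:}x{:}y)$ to \eqref{eq:chart}. The inequalities
\[
a<x<y<d<0,\qquad 0<b<1,\qquad 0<c<1,\qquad ad<bc
\]
are sign conditions on minors. Up to measure zero, they define a union $\Omega$ of regions of
$Y(3,7)$. Set $\alpha=-a$ and $\delta=-d$, so that $0<\delta<1$ and
$\delta<\alpha<1/\delta$. The triangle in the $(x,y)$-plane has area $(\alpha-\delta)^2/2$,
and the integral of $b$ over the slice in the $(b,c)$-plane is $(1-\alpha\delta)^2/2$. Since
\[
\int_\delta^{1/\delta}(\alpha-\delta)^2(1-\alpha\delta)^2\,\mathrm{d}\alpha=\frac{(1-\delta^2)^5}{30\,\delta^3},
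\]
we obtain, with respect to Lebesgue measure on $\R^6$,
\[
\int_\Omega\frac{-120\,b\,d^3}{(1-d)^6}\;=\;\int_0^1\frac{(1-\delta)^5}{1+\delta}\,\mathrm{d}\delta
\;=\;32\log2-\frac{661}{30}.
\]
Thus ordinary multiple zeta values cannot suffice for $n=7$, unless $\log2$ lies in their span.
The period conjecture predicts that it does not. \hfill$\diamondsuit$
\end{example}

\section{Nodal Cubics and Degree One}\label{sec:nodal}

Now $R=\Q$ and $K=\Q(\zeta_{120})$. Eight general points do not lie on a cuspidal cubic, so we
place them at $(t_i:t_i^2:t_i^3-1)$ on a nodal one. The smooth locus of this curve is $\Gm$,
and three points on it are collinear when their parameters have product $1$. Multiplying all
$t_i$ by one cube root of unity gives a projectively equivalent configuration. So does
inverting them all.

The torus $T=\Gm^8/\mu_3$ has the root lattice of $\mathrm{E}_8$ as its character lattice. Up to
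inversion, its roots $t^\alpha$ are the $120$ monomials
\[
t_i/t_j,\qquad t_it_jt_k,\qquad t_{i_1}t_{i_2}\cdots t_{i_6},\qquad t_i\cdot t_1t_2\cdots t_8 .
\]
The equations $t^\alpha=1$ express the four ways in which general position can fail: two equal
points, three on a line, six on a conic, or all eight on a cubic that is singular at one of them.
Let $M_0\subset T$ be the complement of these hypersurfaces. We obtain a morphism
$f:M_0\to Y(3,8)$ over $\Q$. The use of root tori in this way goes back to Looijenga \cite{Loo}.

Let $M_0^c$ be the twist of $M_0$ by the inversion $t\mapsto t^{-1}$ and the field $\Q(i)$. Its
real points are the points of $M_0(\C)$ in the compact torus. Since $f$ is invariant under
inversion, it also defines a morphism $f:M_0^c\to Y(3,8)$ over $\Q$.

\begin{lemma}\label{lem:sixteen}
The map $f$ is \'etale. Let $\eta$ be a smooth integrable top form on a region $\sigma$ of
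$Y(3,8)$. With the orientations pulled back from $\sigma$, we have
\begin{equation}\label{eq:sixteen}
16\int_\sigma\eta\;=\;\int_{f^{-1}(\sigma)\cap M_0(\R)}f^*\eta\;-\;\int_{f^{-1}(\sigma)\cap M_0^c(\R)}f^*\eta .
\end{equation}
\end{lemma}

\begin{proof}
Fix a configuration in $Y(3,8)$. Every cubic through it is irreducible and smooth at the eight
points. Bringing a nodal one into our normal form amounts to ordering the two branches at the
node and choosing one of the three flexes. The last choice disappears modulo $\mu_3$. Thus the
fiber of $f$ is the set of nodal cubics through the eight points, with ordered branches.

Blowing up the nine base points of the pencil of cubics gives a smooth elliptic surface. Its
irreducible nodal fibers are simple zeros of the discriminant. Hence the nodal cubics with ordered
branches form a variety that is \'etale over $Y(3,8)$. The map from $M_0$ to this smooth variety
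is bijective, so it is an isomorphism. This proves that $f$ is \'etale.

Suppose now that the configuration is real and lies on no cuspidal cubic. The latter condition
excludes a set of measure zero. Let $h$ be the number of real cubics in the pencil that have a
node with real branches, and let $s$ be the number with an isolated real node. The real loci of
these curves have Euler characteristics $-1$ and $1$, respectively. A smooth real fiber has Euler
characteristic $0$. The real elliptic surface is $\R\PP^2$ blown up at nine real points, so it has
Euler characteristic $-8$. We conclude that $h-s=8$. This is the count of Degtyarev and
Kharlamov \cite[\S4.7]{DK}.

Complex conjugation preserves the two branches in the first case and exchanges them in the
second. So the fiber of $f$ has $2h$ points in $M_0(\R)$ and $2s$ points in $M_0^c(\R)$. Equation
\eqref{eq:sixteen} follows by change of variables. Both integrals on the right converge
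absolutely, because $h+s\le12$.
\end{proof}

To have enough exceptional units on the compact form, we remove more hypersurfaces. Let
$M\subset M_0$ be the complement of all hypersurfaces $t^\alpha=\pm1$, and let $M^c$ be its twist.

\begin{lemma}\label{lem:toric}
Both $M$ and $M^c$ have Tate models for the pair $(\Q,\Q(\zeta_{120}))$.
\end{lemma}

\begin{proof}
A {\em layer} is a geometric connected component of an intersection of hypersurfaces
$t^\alpha=\pm1$. It is a translate of a subtorus by a torsion point. Squaring maps it onto a
layer for the hypersurfaces $t^\alpha=1$. That layer meets the compact torus in a nonempty union
of closed faces of alcoves, so it contains a vertex of an alcove. The coefficients of the highest
root of $\mathrm{E}_8$ are at most $6$, so the order of such a vertex divides $60$. Hence every
layer contains a point of order dividing $120$. It is thus a translate of a split torus over $K$.

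We use the wonderful model of De Concini and Gaiffi \cite{DCG}. Start with the smooth projective
toric variety of the fan of Weyl chambers. The closures of the layers are smooth toric varieties.
They intersect cleanly, and they meet the toric boundary transversally. Blow them all up in order
of increasing dimension. The result is a smooth projective compactification of $M$ with normal
crossing boundary. It is defined over $\Q$, and the inversion acts on it. The divisors of distinct
layers of equal dimension are disjoint, and so are the divisors of opposite rays. Therefore
Galois conjugate boundary components are disjoint, both in this compactification and in its twist.
In both, the boundary has simple normal crossings over $\Q$.

The two compactifications are isomorphic over $K$. At each stage of the construction, consider the
components of all intersections of transformed layers, exceptional divisors and toric divisors.
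Initially these are split toric varieties over $K$. After one blow-up, each is a blow-up of an old
one along another, or a projective bundle over an old one. By (T2) and induction, all closed strata
of the final model are Tate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Apply Lemma~\ref{lem:sixteen} to the integrand of \eqref{eq:I}. Up to measure zero, the two domains
in \eqref{eq:sixteen} are finite unions of regions of $M$ and of $M^c$. The form $f^*\omega$ is
integrable on each of them. For $u\in U_8$, the function $f^*u$ is a unit on $M_0$. Hence
\[
f^*u=\gamma\,t^\lambda\prod_\alpha(1-t^\alpha)^{m_\alpha},\qquad\text{with }\gamma\in\Q^*\text{ and }\lambda\text{ in the root lattice}.
\]
On $M$, the functions $t^\alpha$ and $1-t^\alpha$ are exceptional units. On $M^c$, the function
$v_\alpha=(2-t^\alpha-t^{-\alpha})/4$ is an exceptional unit defined over $\Q$. On $M^c(\R)$ we have
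$|t^\lambda|=1$ and $|1-t^\alpha|^2=4v_\alpha$. In both cases, $\log|f^*u|$ is a $\Q$-linear combination
of logarithms of positive rational numbers and of functions $\log|v|$ with $v$ exceptional.

The logarithm of a positive rational number is a period of a Kummer motive, with weights $0$ and $2$.
Periods of mixed Tate motives add under direct sums and multiply under tensor products. The theorem
now follows from Lemma~\ref{lem:toric} and Propositions~\ref{prop:logs} and \ref{prop:period}.
\end{proof}

\section{String Integrals}\label{sec:string}

Let $V$ be $X(3,n)$ or $Y(3,n)$, where $n\in\{6,7,8\}$, and set $e=2n-8$. Fix a region $\sigma$ of $V$
and elements $u_1,\ldots,u_r\in U_n$ that are units on $V$. The {\em string integral} of a regular top
form $\omega$ on $V$, defined over $\Q$, is
\[
I_\omega(s)\;=\;\int_\sigma|u_1|^{s_1}\cdots|u_r|^{s_r}\,\omega .
\]
The canonical forms used in \cite{AHL,EGPSY} have poles along the boundary of $\sigma$. So $I_\omega$
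typically diverges at $s=0$, which is the point where one wants to expand it.

We assume that some monomial $g=u^\nu$, with $\nu\in\Z^r$, {\em tends to zero at the boundary} of
$\sigma$. This means that $\{|g|\ge\epsilon\}\cap\sigma$ is compact for all $\epsilon>0$. For the
positive part of $X(3,n)$, with the $u_i$ generating the degree zero monomials in the minors, such a
monomial is provided by an interior rational point of the convergence cone in \cite{AHL}.

\begin{corollary}\label{cor:string}
There is a nonzero polynomial $Q\in\Q[s_1,\ldots,s_r]$ such that $Q(s)I_\omega(s)$ continues
holomorphically to $s=0$. Its Taylor coefficients are $\Q$-linear combinations of multiple zeta values
for $n=6$, and of alternating multiple zeta values for $n=7$. For $n=8$ they are periods of mixed Tate
motives over $\Q(\zeta_{120})$.
\end{corollary}

\begin{proof}
Set $\nabla=\mathrm{d}+\sum_is_i\,\mathrm{d}\log u_i\wedge$. The twisted de Rham cohomology group
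\[
\bigl(\Omega^e(V)\otimes\Q(s)\bigr)\big/\,\nabla\bigl(\Omega^{e-1}(V)\otimes\Q(s)\bigr)
\]
has finite dimension over $\Q(s)$ \cite{De70}. Choose a basis $\omega_1,\ldots,\omega_k$ in
$\Omega^e(V)$. We use the shift operators of Loeser and Sabbah \cite{LS}. The invertible semilinear map
$\eta(s)\mapsto g\cdot\eta(s+\nu)$ commutes with $\nabla$. So $g^N\omega_1,\ldots,g^N\omega_k$ is also a
basis, for every $N$.

Take any compactification of $V$ over $\Q$ with simple normal crossing boundary. Near a point of
$\overline\sigma$, the function $g$ is a unit times a monomial in local coordinates, and it tends to zero
on an orthant. So $g$ vanishes along every boundary component $D$ that meets $\overline\sigma$. For large
$N$, all forms $g^N\omega_j$ are therefore regular on $\overline\sigma$. Their string integrals are
holomorphic on the convex open set
\[
\Bigl\{\,s\in\C^r:\ \textstyle\sum_i\operatorname{ord}_D(u_i)\operatorname{Re}s_i>-1\ \text{ for all such }D\,\Bigr\}.
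\]
This set contains the ray $\R_{\ge0}\,\nu$, including the origin. After clearing denominators, we can write
\[
Q(s)\,\omega\;=\;\sum_jP_j(s)\,g^N\omega_j+\nabla\eta,
\]
where $Q\ne0$, the $P_j$ and $\eta$ are polynomial in $s$. For $s$ near a large positive multiple of $\nu$,
the form $|u|^s\eta$ vanishes to high order at the boundary of $\sigma$. There Stokes' theorem gives
$Q\,I_\omega=\sum_jP_j\,I_{g^N\omega_j}$. The right side is the desired continuation. Its Taylor coefficients
at $0$ are $\Q$-linear combinations of integrals \eqref{eq:I}, so Theorems~\ref{thm:main} and
\ref{thm:eight} apply.
\end{proof}

In particular, the Laurent coefficients of $I_\omega$ along a general rational line through the origin are
numbers of the same kind. By Gale duality, Corollary~\ref{cor:string} covers the Grassmannian string
integrals of \cite{AHL} for ${\rm Gr}(4,7)$ and ${\rm Gr}(5,8)$ as well.

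Two questions remain. First, Theorem~\ref{thm:eight} is less explicit than Theorem~\ref{thm:main}, and the
level $120$ comes from our choice of covering space. It would be good to find the smallest field and the
smallest set of bad primes that work for $Y(3,8)$. Second, our proofs do not compute the rational
coefficients. For $Y(3,6)$, bounds on their denominators would make it possible to study the resulting linear
forms in $1,\zeta(2),\zeta(3),\zeta(4)$ from the point of view of Diophantine approximation.

\end{document}
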